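\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-stable $K_1$-functors of multiloop groups: a short proof]
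{A short proof of Stavrova's theorem on non-stable $K_1$-functors of multiloop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group of isotropic rank $\ge 2$ with a maximal torus over
$R=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$, where $k$ is a field of characteristic $0$. By a theorem of A.~Stavrova,
$K_1^G(R)$ embeds into $K_1^G\bigl(k((x_1))\ldots((x_n))\bigr)$, and the two groups coincide for semisimple $G$.
We give a short proof of both assertions. Surjectivity is obtained by taking leading terms of Laurent series.
The same computation, performed at $x_1=\infty$, reduces injectivity to the gluing property of $K_1^G$
on the projective line.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $A$. Two opposite parabolic subgroups $P$ and $P^-$
of $G$, with unipotent radicals $U_P$ and $U_{P^-}$, determine a subgroup
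$E_P(B)=\langle U_P(B),U_{P^-}(B)\rangle$ of $G(B)$ for every commutative $A$-algebra $B$. One says that $G$ has
\emph{isotropic rank $\ge r$} if each of its non-trivial semisimple normal subgroups contains $\Gm^r$.
In isotropic rank $\ge2$, all strictly proper $P$ give the same normal subgroup $E(B)$~\cite{PS}. The quotient
$$
K_1^G(B)=G(B)/E(B)
$$
is the non-stable $K_1$-functor, or Whitehead group, of $G$.

Throughout the paper $k$ is a field of characteristic $0$, and
$$
R=k[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad K=k((x_1))\ldots((x_n)).
$$
Reductive groups over $R$ arise from automorphisms of multiloop Lie algebras, and they need not be defined over $k$.
V.~Chernousov, P.~Gille and A.~Pianzola proved a density theorem for $G(R)$ in $G(K)$~\cite[Theorem 14.3]{ChGP},
and asked whether the resulting surjection of Whitehead groups is injective. A.~Stavrova gave the following answer.

\begin{thm}[{\cite[Theorem 1.2]{St16}}]\label{thm:main}
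Suppose that a reductive $R$-group scheme $G$ has a maximal $R$-torus and is of isotropic rank $\ge2$.
The homomorphism
$$
K_1^G(R)\to K_1^G(K)
$$
is then injective, and for semisimple $G$ it is bijective.
\end{thm}

In~\cite{St16} the two assertions have unrelated proofs. Injectivity is derived, by a ``diagonal argument''
that doubles the variables, from two intermediate results. The first is the factorization
$E\bigl(A((t))\bigr)=E(A[[t]])E(A[t^{\pm1}])$, proved by commutator calculus with relative root subschemes.
The second is the homotopy invariance of $K_1^G$ over $R$, which a chain of localization lemmas reduces to
homotopy invariance over fields~\cite[Theorem 1.2]{St14}. Surjectivity is derived from the density theorem, whose
proof uses Bruhat--Tits buildings, from a comparison of parabolic subgroups over $R$ and
$K$~\cite[Corollary 7.4]{GiPi}, and from the fact that $K_1^G(K)$ has finite exponent~\cite[Remarque 7.6]{Gil}.

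The later work known to us builds on this proof. The paper~\cite{St21} shows that the maximal torus exists
automatically, and then quotes Theorem~\ref{thm:main}. The paper~\cite{St24} treats split groups over more general
coefficient rings, again by factorization and homotopy invariance. Homotopy invariance is now available over all
regular rings containing a field~\cite{St22}, by means of I.~Panin's geometric constructions.

We give a proof that needs none of these intermediate results. It has two steps. In \S~\ref{sec:series} we show
that, for semisimple $G$, every class in $K_1^G(K)$ is represented by a ``monomial'' element of $G(R)$. This is done
by inspecting a leading coefficient and applying Hensel's lemma, and it proves surjectivity. The main new point is
that this explicit form of surjectivity also yields injectivity, once it is applied with $x_1^{-1}$ in place of $x_1$.
Indeed, by induction on $n$, a class in the kernel has one representative that is regular at $x_1=0$, and
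another that is regular at $x_1=\infty$ up to a monomial. Rescaling $x_1$ turns them into points of $G$
on the two charts of a projective line, and gluing shows that the class is trivial. This is carried out
in \S~\ref{sec:proof}.

Besides the normality and well-definedness of $E$, the only result on $K_1^G$ that we import is the
gluing theorem~\cite[Theorem 1.1]{St14}, which extends work of A.~Suslin~\cite{Sus} and E.~Abe~\cite{Abe}.
This substantial theorem concerns groups that are constant along the line. The original proof
depends on it as well, through~\cite[Lemma 2.7]{St16}. We also share with that proof the description of $G$ as
a loop group~\cite{GiPi}. No statement of~\cite{St16} or~\cite{ChGP} is used.

Several ideas below have earlier sources. Our rescaling is a one-parameter form of the diagonal
argument~\cite[Lemma 4.1]{St16}, which was inspired by Panin; it is also akin to the Swan--Weibel homotopy trick
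for graded rings. The induction on $n$ and the truncation of power series occur in~\cite{St16} too. The passage to a
minimal Levi subgroup follows~\cite{ChGP}. Lemma~\ref{lem:lead} is a version of the Bruhat--Tits--Rousseau theorem
that anisotropic groups are bounded, cf.~\cite{Pr}. Lemma~\ref{lem:cong} is a twisted analogue of~\cite[Lemme 4.5]{Gil}
and of the results on henselian pairs in~\cite{GiSt}.

\section{Preliminaries}\label{sec:prel}

\subsection{Elementary subgroups and gluing}

A parabolic subgroup of $G$ is \emph{strictly proper} if in each geometric fibre it contains no almost simple
factor of $G$. Isotropic rank $\ge2$ is preserved by base change, as one sees by writing the adjoint group as a
product of Weil restrictions of simple groups~\cite[\S~2]{St22}.

\begin{thm}[{\cite[Theorem 1]{PS}}]\label{thm:PS}
Let $G$ be a reductive group of isotropic rank $\ge2$ over a commutative ring $A$, and let $B$ be a commutative
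$A$-algebra. The group $E(B)=E_P(B)$ does not depend on the strictly proper parabolic subgroup $P$ of $G_B$,
and it is normal in $G(B)$.
\end{thm}

For a torus, $E(B)=1$. We write ``$g\equiv g'$ over $B$'' if $g$ and $g'$ have the same class in $K_1^G(B)$.

\begin{thm}[{\cite[Theorem 1.1]{St14}}]\label{thm:glue}
Let $G$ be a reductive group of isotropic rank $\ge2$ over a commutative ring $A$. If an element of $K_1^G(A[t])$
and an element of $K_1^G(A[t^{-1}])$ have the same image in $K_1^G(A[t^{\pm1}])$, then they come from one
element of $K_1^G(A)$.
\end{thm}

\begin{cor}\label{cor:glue}
Let $A$ and $G$ be as above, and let $h_+\in G(A[t])$ and $h_-\in G(A[t^{-1}])$. If $h_+(0)=1$ and
$h_+\equiv h_-$ over $A[t^{\pm1}]$, then $h_+(1)\in E(A)$.
\end{cor}
\begin{proof}
The class of $h_+$ comes from $K_1^G(A)$, so $h_+(1)\equiv h_+(0)$ over $A$.
\end{proof}

\subsection{Two classical facts on parabolic subgroups}

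The \emph{Gauss decomposition}~\cite[Exp.~XXVI, 5.1 and 5.2]{SGA3} implies that
\begin{equation}\label{eq:gauss}
G(A)=L(A)E_P(A)
\end{equation}
for any reductive group $G$ over a local ring $A$ and any opposite parabolic subgroups $P,P^-$ with $P\cap P^-=L$.

Next, let $V\neq1$ be a connected unipotent subgroup of a reductive group $M$ over a field of characteristic $0$.
Replace $V$ by the unipotent radical of its normalizer, and repeat until the group stops growing. By the
\emph{Borel--Tits theorem} (\cite{BoTi}, see also~\cite[\S~30.3]{Hum}), the normalizer of the resulting group is a
proper parabolic subgroup of $M$. By construction, it is preserved by every semilinear automorphism of $M$ that
preserves $V$.

\subsection{Loop reductive groups}

Let $d\ge1$, and let $l/k$ be a finite Galois extension containing the $d$-th roots of unity. The ring
$$
\tilde R=l[u_1^{\pm1},\ldots,u_n^{\pm1}],\qquad u_i^d=x_i,
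$$
is a finite Galois extension of $R$. Each element $\gamma$ of its Galois group $\Gamma$ acts term by term:
\begin{equation}\label{eq:termwise}
\gamma\Bigl(\sum_{\nu\in\ZZ^n}c_\nu u^\nu\Bigr)=\sum_{\nu\in\ZZ^n}\gamma(c_\nu)\,\zeta_\gamma^\nu\, u^\nu,
\end{equation}
where $\zeta_\gamma$ is an $n$-tuple of roots of unity. For an $R$-algebra $B$ we put $\tilde B=B\otimes_R\tilde R$.
Thus $\tilde K=l((u_1))\ldots((u_n))$, and~\eqref{eq:termwise} holds on $\tilde K$ as well.

\begin{thm}[{\cite[Corollary 6.3]{GiPi}}]\label{thm:loop}
Let $G$ be a reductive $R$-group with a maximal $R$-torus. For suitable $d$ and $l$, there is a split reductive
$l$-group $H$, with an action of $\Gamma$ by semilinear automorphisms, such that $G$ is the Galois descent of
$H_{\tilde R}$ under the diagonal action. In other words, for all $R$-algebras $B$,
\begin{equation}\label{eq:loop}
G(B)=H(\tilde B)^\Gamma.
\end{equation}
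\end{thm}

In the language of~\cite{GiPi}, $G$ is the twist of a split group $G_0$ by a continuous cocycle
$\pi_1(\Spec R)\to\Aut(G_0)(\bar k)$. Such a cocycle factors through some $\Gamma$, and $H$ is $(G_0)_l$ with the
twisted action. Every $\Gamma$-stable closed $l$-subgroup of $H$ descends to a closed subgroup of $G$, whose points
are given by the analogue of~\eqref{eq:loop}.

\section{$K_1^G$ of iterated Laurent series}\label{sec:series}

\subsection{Monomial representatives}

In this section $n\ge1$, and $G$ is a semisimple $R$-group with a maximal torus. It is enough here to assume that
$G$ has isotropic rank $\ge1$. We fix $l$, $\Gamma$ and $H$ as in Theorem~\ref{thm:loop}.

Let $Q$ be minimal among the $\Gamma$-stable parabolic $l$-subgroups of $H$, including $H$ itself, and let $U^+$ be
its unipotent radical. The Levi subgroups of $Q$ form a principal homogeneous set under $U^+(l)$. We have
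$H^1(\Gamma,U^+(l))=1$, since $\Gamma$ is finite and $U^+(l)$ has a $\Gamma$-stable central series with uniquely
divisible quotients. Hence $Q$ has a $\Gamma$-stable Levi subgroup $M$. The group $M$ is split, and by the minimality
of $Q$ it has no proper $\Gamma$-stable parabolic subgroup. Let $Q^-=MU^-$ be the opposite parabolic subgroup. The
groups $Q$, $Q^-$ and $M$ descend to opposite parabolic subgroups $P$, $P^-$ of $G$ and their common Levi subgroup $L$.

\begin{defn}
A \emph{monomial} is an element of $M(\tilde R)$ of the form
$$
\lambda(u)m_0=\lambda(u_1,\ldots,u_n)\,m_0,\qquad \lambda\in\Hom_l\bigl(\Gm^n,\Cent(M)\bigr),\quad m_0\in M(l).
$$
\end{defn}

The monomials form a group $D$, which is $\Gamma$-stable by~\eqref{eq:termwise}. Note that $D^\Gamma\subseteq G(R)$.

\begin{thm}\label{thm:mono}
The parabolic subgroup $P$ is strictly proper, and
$$
G(K)=D^\Gamma\cdot E_P(K).
$$
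\end{thm}

\subsection{Proof of Theorem~\ref{thm:mono}}

Order $\ZZ^n$ by calling a vector positive if its last non-zero coordinate is positive. The least exponent of a
series is then a valuation $\tilde K^\times\to\ZZ^n$, preserved by $\Gamma$. Its valuation ring $\OO=l\oplus\mm$,
with maximal ideal $\mm$, is henselian, because the valuation is composed of complete discrete ones. Put
$$
J=\ker\bigl(M(\OO)\to M(l)\bigr).
$$

\begin{lem}\label{lem:lead}
One has $L(K)=D^\Gamma\cdot J^\Gamma$.
\end{lem}
\begin{proof}
Let $g\in L(K)=M(\tilde K)^\Gamma$. Consider the adjoint action of $M$ on the semisimple Lie algebra
$\fs=\Lie(\der M)$. We claim that the matrix $\Ad(g)$ has entries in $\OO$. If not, then
$$
\Ad(g)=u^\nu a+(\text{higher terms}),\qquad \nu<0,\quad 0\neq a\in\End_l(\fs).
$$
For $y,z\in\fs$ and $r\ge1$ we have
$$
[\Ad(g)y,\Ad(g)z]=\Ad(g)[y,z],\qquad \tr\bigl((\ad(\Ad(g)y))^r\bigr)=\tr\bigl((\ad y)^r\bigr).
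$$
Comparing the coefficients of $u^{2\nu}$ and of $u^{r\nu}$, respectively, gives $[ay,az]=0$ and
$\tr\bigl((\ad(ay))^r\bigr)=0$. Thus $a(\fs)$ is a non-zero abelian subalgebra consisting of nilpotent elements.
It is $\Gamma$-stable, since the term $u^\nu a$ is $\Gamma$-fixed by~\eqref{eq:termwise}. The Borel--Tits theorem,
applied to $V=\exp a(\fs)$, produces a proper $\Gamma$-stable parabolic subgroup of $M$. This contradiction proves
the claim.

The claim also holds for $g^{-1}$, so the image of $g$ in the closed subgroup $M^{\ad}$ of $\GL(\fs)$ is an
$\OO$-point. Let $T$ be a split maximal torus of $M$. Apply~\eqref{eq:gauss} to $M^{\ad}(\OO)$ and two opposite
Borel subgroups containing the image of $T$. Their unipotent radicals lift isomorphically to $M$. Hence
$g\in\tau M(\OO)$ for some $\tau\in T(\tilde K)$ on which all roots of $M$ take values in $\OO^\times$.
Since $\tilde K^\times=u^{\ZZ^n}\times\OO^\times$, we have $\tau\in\lambda(u)T(\OO)$ for a homomorphism
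$\lambda\colon\Gm^n\to T$. All roots of $M$ are trivial on $\lambda$, so $\lambda$ is central in $M$. Therefore
$$
g\in\lambda(u)M(\OO)=\lambda(u)M(l)J\subseteq DJ.
$$
A monomial $\lambda(u)m_0$ lies in $M(\OO)$ only if $\lambda$ is trivial, so $D\cap J=1$. The factorization of
$g$ is thus unique, and both factors are fixed by $\Gamma$.
\end{proof}

\begin{lem}\label{lem:proper}
The group $Q$ contains no almost simple factor of $H$.
\end{lem}
\begin{proof}
The product of the factors contained in $Q$ is $\Gamma$-stable and lies in $M$. It descends to a semisimple normal
subgroup $G'$ of $G$ contained in $L$. If $G'\ne1$, there is an embedding $\chi\colon\Gm\to G'$ over $R$. Then
$\chi(x_1)\in L(K)$ has an eigenvalue $x_1^p$ with $p\neq0$ on $\Lie(M)\otimes_l\tilde K$. But by
Lemma~\ref{lem:lead} it acts on this space as an element of $M(\OO)$, so that $x_1^p\in\OO^\times$, a contradiction.
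\end{proof}

\begin{lem}\label{lem:cong}
One has $J^\Gamma\subseteq E_P(K)$.
\end{lem}
\begin{proof}
We construct coordinates on $J$ out of elementary elements. Take a central cocharacter of $M$ with positive weights
on $\Lie(U^+)$, and let $\mu$ be the product of its $\Gamma$-conjugates. It defines a $\Gamma$-stable grading
$\hh=\Lie(H)=\bigoplus_{p\in\ZZ}\hh_p$ with
$$
\hh_0=\Lie(M),\qquad \bigoplus_{\pm p>0}\hh_p=\Lie(U^\pm).
$$
The subspace $\sum_{p\ne0}\bigl(\hh_p+[\hh_p,\hh_{-p}]\bigr)$ is an ideal of $\hh$, and by Lemma~\ref{lem:proper}
it meets every simple ideal non-trivially. Hence $\hh_0=\sum_{p>0}[\hh_p,\hh_{-p}]$.

By Galois descent, the $\tilde R$-module $\hh_p\otimes_l\tilde R$ is spanned by its $\Gamma$-fixed elements, and
by~\eqref{eq:termwise} each term of a fixed element is fixed. So $\hh_p$ is spanned by vectors $Y$ such that
$u^aY$ is fixed for some $a\in\ZZ^n$. Consequently, $\hh_0$ has a basis $[Y_i,Z_i]$, $1\le i\le r$, where
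$$
Y_i\in\hh_{p_i},\quad Z_i\in\hh_{-p_i},\quad p_i>0,
$$
and $u^{a_i}Y_i$, $u^{b_i}Z_i$ are $\Gamma$-fixed for some $a_i,b_i\in\ZZ^n$.

Let $\pi\colon U^-MU^+\to M$ be the projection of the big cell of $H$. It commutes with $\Gamma$, and it is
invariant under right multiplication by $U^+$ and under conjugation by $\mu$. The rational curves
$$
c_i(z)=\pi\bigl(\exp(Y_i)\exp(zZ_i)\bigr)=\pi\bigl(\exp(z\,e^{\ad Y_i}Z_i)\bigr)
$$
are defined at $z=0$, with $c_i(0)=1$ and tangent vector $[Y_i,Z_i]$. Hence the map
$(z_1,\ldots,z_r)\mapsto c_1(z_1)\cdots c_r(z_r)$ is \'etale at the origin. By Hensel's lemma it induces a
bijection $\mm^r\to J$.

Let $j\in J^\Gamma$ have coordinates $z_i=f_iu^{a_i+b_i}\in\mm$, where $f_i\in\tilde K$. Conjugating by
$\mu(u^{a_i/p_i})$, over a finite extension of $\tilde K$, we see that
$$
c_i(z_i)=\pi(e_i),\qquad\text{where}\quad e_i=\exp(u^{a_i}Y_i)\exp(f_iu^{b_i}Z_i).
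$$
It follows that $\gamma(j)$ has coordinates $\gamma(f_i)u^{a_i+b_i}$ for every $\gamma\in\Gamma$. Since $j$ is fixed,
each $f_i$ lies in $K$, and so $e_i\in U_P(K)U_{P^-}(K)$. The three components of $e_i$ in the big cell are unique,
hence $\Gamma$-fixed. Therefore $\pi(e_i)\in U_{P^-}(K)\,e_i\,U_P(K)\subseteq E_P(K)$, and
$j=\pi(e_1)\cdots\pi(e_r)\in E_P(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The first assertion is Lemma~\ref{lem:proper}. By~\eqref{eq:gauss} and Lemmas~\ref{lem:lead} and~\ref{lem:cong},
we have $G(K)=L(K)E_P(K)=D^\Gamma J^\Gamma E_P(K)=D^\Gamma E_P(K)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Rescaling a variable}

We keep the notation of \S~\ref{sec:series} and assume that $G$ has isotropic rank $\ge2$. Then $E=E_P$ by
Theorems~\ref{thm:PS} and~\ref{thm:mono}.

Let $t$ be a new variable, fixed by $\Gamma$. The $l$-algebra homomorphism
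$$
\tilde R\to\tilde R[t^{\pm1}],\qquad u_1\mapsto tu_1,\quad u_i\mapsto u_i\ \ (i\ge2),
$$
commutes with $\Gamma$ by~\eqref{eq:termwise}. It is not $R$-linear. However, $H$ and $U^\pm$ are defined over $l$,
so by~\eqref{eq:loop} it induces a group homomorphism
$$
G(R)\to G(R[t^{\pm1}]),\qquad g\mapsto g(t),
$$
which maps $E(R)$ into $E(R[t^{\pm1}])$ and satisfies $g(1)=g$. Here $R[t^{\pm1}]$ has its usual $R$-algebra
structure. For $m=\lambda(u)m_0\in D^\Gamma$ we have $m(t)=\lambda(t,1,\ldots,1)\,m$. Hence, if $s$ is another variable,
\begin{equation}\label{eq:m}
m(st)\,m(t)^{-1}=m(s)\,m^{-1}\in G(R[s^{\pm1}]).
\end{equation}

We consider expansions both at $x_1=0$ and at $x_1=\infty$:
\begin{align*}
R_+&=k((x_1))[x_2^{\pm1},\ldots,x_n^{\pm1}]\ \subseteq\ K,\\
R_-&=k((x_1^{-1}))[x_2^{\pm1},\ldots,x_n^{\pm1}]\ \subseteq\ K_-=k((x_1^{-1}))((x_2))\ldots((x_n)).
\end{align*}
Taking $x_1^{-1}$ and $u_1^{-1}$ as the first variables changes none of $\tilde R$, $\Gamma$, $H$, $P$ and $D$.
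So Theorem~\ref{thm:mono} also gives
\begin{equation}\label{eq:minus}
G(K_-)=D^\Gamma\cdot E(K_-).
\end{equation}

\begin{lem}\label{lem:trunc}
Let $g\in G(R)$.

(i) If $g\in E(R_+)$, then $g\equiv g_+$ over $R$ for some $g_+\in G(R)$ with $g_+(t)\in G(R[t])$ and $g_+(0)=1$.

(ii) If $g\in E(R_-)$, then $g\equiv g_-$ over $R$ for some $g_-\in G(R)$ with $g_-(t)\in G(R[t^{-1}])$.
\end{lem}
\begin{proof}
By symmetry it is enough to prove (i). Fix a closed embedding of $H$ into a special linear group over $l$. The maps
$\exp\colon\Lie(U^\pm)\to U^\pm$ are $\Gamma$-equivariant isomorphisms of varieties, so
$$
g=\exp(y_1)\cdots\exp(y_q),\qquad y_i\in\bigl(\Lie(U^\pm)\otimes_l\tilde R_+\bigr)^\Gamma,
$$
where $\tilde R_+=l((u_1))[u_2^{\pm1},\ldots,u_n^{\pm1}]$. Delete from each $y_i$ the terms of degree $>N$ in $u_1$.
What remains is a Laurent polynomial, and it is $\Gamma$-fixed by~\eqref{eq:termwise}. The product thus becomes an
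element $e_N\in E(R)$. The matrix entries of $e_N^{-1}$ are fixed polynomials in the coordinates of the truncated
$y_i$, so $e_N^{-1}g$ tends to $1$ in the $u_1$-adic topology. For large $N$, the element $g_+=e_N^{-1}g\in G(R)$
therefore differs from the identity matrix by Laurent polynomials involving only positive powers of $u_1$.
This means that $g_+(t)\in H(\tilde R[t])^\Gamma=G(R[t])$ and $g_+(0)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We argue by induction on $n$, for all fields $k$ of characteristic $0$ at once. For $n=0$ there is nothing to prove.
Let $n\ge1$. For semisimple $G$, surjectivity follows from Theorem~\ref{thm:mono}.

To prove injectivity, take $g\in G(R)\cap E(K)$. The derived group $\der G$ satisfies the hypotheses of the theorem
and has the same elementary subgroups as $G$. It is closed in $G$ and $R\subseteq K$, so $g\in(\der G)(R)$. We may
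therefore assume that $G$ is semisimple.

By~\eqref{eq:minus} there is a monomial $m\in D^\Gamma$ with $gm^{-1}\in E(K_-)$. The induction hypothesis, over the
ground fields $k((x_1))$ and $k((x_1^{-1}))$, gives $g\in E(R_+)$ and $gm^{-1}\in E(R_-)$. By Lemma~\ref{lem:trunc},
$$
g\equiv g_+\equiv g_-m\quad\text{over }R,
$$
where $g_+(t)\in G(R[t])$, $g_+(0)=1$ and $g_-(t)\in G(R[t^{-1}])$. Rescaling, we obtain
$$
g_+(t)\equiv g_-(t)\,m(t)\quad\text{over }R[t^{\pm1}].
$$

The factor $m(t)$ need not be regular at $t=\infty$. To remove it, put $A=R[s^{\pm1}]$, substitute $st$ for $t$, and
divide by the original congruence. In view of~\eqref{eq:m}, the result is
$$
g_+(st)\,g_+(t)^{-1}\equiv g_-(st)\cdot m(s)m^{-1}\cdot g_-(t)^{-1}\quad\text{over }A[t^{\pm1}].
$$
The left-hand side lies in $G(A[t])$ and equals $1$ at $t=0$. The right-hand side lies in $G(A[t^{-1}])$.
By Corollary~\ref{cor:glue}, the value of the left-hand side at $t=1$ belongs to $E(A)$. That is,
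$$
g_+(s)\equiv g_+\quad\text{over }R[s^{\pm1}].
$$
Here again the left-hand side lies in $G(R[s])$ and equals $1$ at $s=0$, while the right-hand side lies in
$G(R)\subseteq G(R[s^{-1}])$. A second application of Corollary~\ref{cor:glue}, now over $R$, gives
$g_+=g_+(1)\in E(R)$. Hence $g\in E(R)$.
\end{proof}

The proof also provides explicit representatives for $K_1^G(R)$.

\begin{cor}
If $G$ is semisimple in Theorem~\ref{thm:main} and $n\ge1$, then $G(R)=D^\Gamma\cdot E(R)$.
\end{cor}
\begin{proof}
Given $g\in G(R)$, Theorem~\ref{thm:mono} provides $m\in D^\Gamma$ with $m^{-1}g\in G(R)\cap E(K)=E(R)$.
\end{proof}

\end{document}
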